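\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\hG}{\widehat{\mathbf{G}}}
\newcommand{\hT}{\widehat{\mathbf{T}}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\hL}{\widehat{\mathbf{L}}}
\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\Lab}{\hL^{\mathrm{ab}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rss}{\mathrm{ss}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

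\newtheorem{Th}[subsubsection]{Theorem}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem*{MainTh}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\newtheorem{Ex}[subsubsection]{Example}
\newtheorem{Pt}[subsubsection]{}

\title{\textbf{Semisimple Galois parameters and the center of the\\ pro-$p$ Iwahori Hecke algebra of a split group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi$ be the spectrum of the center of the mod $p$ pro-$p$ Iwahori Hecke algebra of a split reductive group $\bfG$ over a local field $F$. For $\bfG=GL_n$ and $F/\mathbb{Q}_p$ unramified, Schmidt has attached Galois representations to the generic part of each Levi stratum of $\Xi$. For any $F$, we embed the whole stratum, modulo its Weyl group, into the scheme of semisimple representations of that Levi type. For any split $\bfG$, we construct a finite correspondence, surjective on both sides, between each stratum and the corresponding Galois parameters. All these correspondences come from one family of \'etale $\varphi$-modules. We show that they cannot be glued to a morphism from $\Xi$ to a scheme of semisimple parameters when $\bfG$ has a simple factor of rank at least two.
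\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bfG$ be a split connected reductive group with dual group $\hG$, and let $F$ be a non-archimedean local field with residue field $\Fq$ of characteristic $p$. We write $\Xi$ for the spectrum of the center of the pro-$p$ Iwahori Hecke algebra of $\bfG(F)$ over $\Fq$. For $\bfG=GL_2$, P\'epin and Schmidt \cite{PS} map $\Xi$ onto a scheme, built from chains of projective lines, whose points are the semisimple two-dimensional mod $p$ Galois representations.

Schmidt \cite{S} has taken up the problem of extending this to other groups. He describes $\Xi$ through the Vinberg monoid of $\hG$ and obtains strata $\Xi_L$, indexed by the standard Levi subgroups $\bfL$. The stratum $\Xi_L$ carries a dot action of $W(L)=N_\bfG(\bfL)/\bfL$. His main theorem concerns $\bfG=GL_n$ and $F/\mathbb{Q}_p$ unramified. It gives a $W(L)$-invariant morphism from a generic part of $\Xi_L$ to a scheme of tame representations with values in $\hL$. For $n=2$ this morphism extends to $\Xi_L$ and becomes an isomorphism on $\Xi_L/W(L)$.

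The ideal statement would be a single morphism, defined on all of $\Xi$ and for every $\bfG$, to a scheme of semisimple parameters. We show that this statement is false, and we prove a replacement which needs no hypothesis on $F$, on $q$, or on genericity.

Let $X_L$ be the affine $\Fq$-scheme of \emph{irreducible} parameters $\Gal(F^{\rm sep}/F)\to\hL(\overline{\mathbb F}_p)$, and put $X_{[L]}=X_L/W(L)$. The points of the various $X_{[L]}$ are the semisimple parameters for $\hG$. For $GL_n$, the scheme $X_{[L]}$ is the regular part of the target used in \cite{S}. We fix a cocharacter $\rho$ of $\hG$ which pairs to $1$ with every simple root. If there is none, the theorem holds for parameters in the $C$-group, with $Y$ separated in (iv); see \ref{Cgroup}.

\begin{MainTh} Let $F$ be arbitrary and let $\bfL\subset\bfG$ be a standard Levi subgroup.

(i) Let $\bfG=GL_n$. There is an explicit $W(L)$-invariant morphism $\Xi_L\to X_{[L]}$, defined on the whole stratum and compatible with determinants, which induces an open and closed immersion
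$$\Xi_L/W(L)\hookrightarrow X_{[L]}.$$
It is an isomorphism if all blocks of $\bfL$ have size at most $2$. Otherwise the two schemes are not isomorphic.

(ii) Let $\bfG$ be any split group. There is a $W(L)$-stable closed subscheme $C_L\subset \Xi_L\times X_L$ whose two projections are finite \'etale and surjective, with degrees bounded in terms of $\bfG$ alone. If all simple factors of $\bfL$ have rank one, then $C_L$ is the graph of an isomorphism, and so $\Xi_L/W(L)\simeq X_{[L]}$. The morphism of (i) comes from a section of $C_L\to\Xi_L$.

(iii) There are an affine $\Fq$-scheme $\cY$ of finite type, a surjective morphism $\chi:\cY\to\Xi$, and a family of \'etale $\varphi$-modules with $\hG$-structure over $\cY$, with the following properties. Every semisimple parameter is the semisimplification of a member of the family. Over $\Xi_L$ these semisimplifications take values in $\hL$, and those irreducible in $\hL$ are exactly the ones prescribed by $C_L$.

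(iv) Suppose that $\bfG$ has a simple factor of rank at least $2$, for instance $\bfG=GL_n$ with $n\geq3$. There is no morphism from $\Xi_{\overline{\mathbb F}_p}$ to an $\overline{\mathbb F}_p$-scheme $Y$, separated or not, which identifies two points of the open stratum precisely when their parameters are conjugate. For separated $Y$ this remains so after restriction to the closure of any $W$-orbit of components of the open stratum.
\end{MainTh}

Part (ii) also gives a $W(L)$-invariant morphism on a generic part of $\Xi_L$ for every split group (\ref{generic}). A correspondence is needed on the whole stratum: for $\bfG=Sp_6$ and $\bfL=GL_3$, every invariant morphism $\Xi_L\to X_{[L]}$ contracts a curve (\ref{Sp6}).

Let us describe the construction. A component of $\Xi_L$ is given by a cocharacter $\mu$ modulo $q-1$. An inertial type is given by a rational cocharacter $x$ with $qx=wx+\lambda$, where $w$ is in the Weyl group and $\lambda$ is integral. We link the two when $\lambda-(q-w)\mu/(q-1)$ lies in the convex hull of $W_L\rho$ and a congruence condition holds. No Coxeter element or system of representatives is chosen. The main point is that both projections are surjective even for small $q$. The scheme $\cY$ parametrizes Frobenius matrices of Breuil--Kisin modules with principal series descent datum and height bounded by $\rho$. The morphism $\chi$ reads off the leading term of the Frobenius. The obstruction in (iv) is toric. The components of $\Xi$ come from the cone spanned by the simple coroots, and the Weyl translates of this cone overlap in rank at least two.

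Several ingredients come from earlier work. The stratification and the dot action are those of \cite{S}, which builds on \cite{Z}. The description of types by pairs $(w,\lambda)$ goes back to Jantzen \cite{J}, and the structure of semisimple parameters is known in greater generality \cite{Li}. Our linking condition is the permissibility condition of \cite{KR}, imposed at a single point. For $GL_n$, an existence statement of the same kind as the surjectivity of $C_L\to X_L$ is proved in \cite[App.~B]{GHS}. The use of base $q$ digits in (i) follows Grosse-Kl\"onne's bijection between supersingular modules and irreducible representations \cite{GK}.

Moduli of Breuil--Kisin modules with descent data are studied in \cite{CL,Hj}. The closest precedent for (iii) is the work of Lee \cite{Le} on $GL_n$. He realizes Hecke operators as functions on these moduli, and finds a parabolic stratification of generic components of the Emerton--Gee stack. Our reduction to monomial matrices adapts the alcove argument of Chen and Nie \cite{CN}. We do not equip our family with a $\Gamma$-action, and we make no claim about Hecke modules.

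Sections 2 and 3 set up the Vinberg side and the Galois side. Section 4 treats the individual strata, and Section 5 the problem of gluing them. Section 6 translates the results to Hecke algebras.

\section{The dual Vinberg monoid}

\subsection{Notation}

\begin{Pt}
Put $k=\overline{\mathbb F}_p$. We regard $\hT\subset\hB\subset\hG$ as split groups over $\Fq$, and write $\hG$ also for $\hG(k)$. Let $\Phi\supset\Delta$ be the roots and simple roots of $\hG$, let $W$ be the Weyl group, and let $Q\subset\Lambda=X_*(\hT)$ be the coroot lattice. For a standard Levi subgroup $\hL$ we have $\Phi_L,\Delta_L,W_L,Q_L$, and we identify $W(L)$ with $\{v\in W:v\Delta_L=\Delta_L\}$. An element of $W_L$ is \emph{elliptic} if it fixes no nonzero vector of $\RR Q_L$.

We fix an isomorphism $e:\ZZ_{(p)}/\ZZ\to k^\times$ and put $\zeta=e(1/(q-1))$. It induces a surjection $e:\Lambda\otimes\ZZ_{(p)}\to\hT$ with kernel $\Lambda$.
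\end{Pt}

\begin{Pt}\label{Cgroup}
We assume given $\rho\in\Lambda$ with $\pair\alpha\rho=1$ for all $\alpha\in\Delta$. For $GL_n$ we take $\rho=(n-1,\dots,1,0)$.

In general, apply what follows to the $C$-group $\hG\rtimes\Gm$ of \cite[\S2.3]{S}, with $\rho$ the inclusion of the second factor. Let $d$ be the projection to $\Gm$. The scheme $S$ defined below for $\hG$ is the fibre $d(t)=d(z)=1$ of the one for the $C$-group. By \ref{props} and \ref{global}, this fibre corresponds to the parameters $(s,n)$ with $d(s)=\zeta$ and $d(n)=1$. Our results restrict to these fibres, except that the point $t=\rho(\zeta)^{-1}$ used in \ref{nogo} for non-separated targets is lost.
\end{Pt}

\subsection{The strata}

\begin{Pt}\label{strata}
We recall \cite[\S\S2.5, 2.6, 4.3]{S}. Let $V_0$ be the special fibre of the toral Vinberg monoid. Its ring of functions has a basis $E(\nu)$, $\nu\in X^*(\hT)$. The product $E(\nu)E(\nu')$ is $E(\nu+\nu')$ if $\nu,\nu'$ lie in a common closed chamber, and is zero otherwise. Thus $V_0$ is the union of the $W$-translates of the toric variety
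$$U=\Spec\Fq[X^*(\hT)^-],$$
where $X^*(\hT)^-$ is the monoid of antidominant characters. The $\hT$-orbits of $U$ are the tori $\Lab$. A character $\eta\in X^*(\hT)^-$ is nonzero on $\Lab$ precisely when it is orthogonal to $\Delta_L^\vee$.

The scheme $S=(\hT(\Fq)\times V_0)/W$ is the disjoint union of the locally closed strata
$$S_L=\hT(\Fq)/W_L\times\Lab .$$
The open stratum is $S_T=\hT(\Fq)\times\hT$. Put $v\bullet\mu=v(\mu+\rho)-\rho$ and $v\bullet\mu(\zeta)=(v\bullet\mu)(\zeta)$. For $v\in W(L)$ the cocharacter $v\rho-\rho$ is fixed by $W_L$. So $W(L)$ acts on $S_L$ by $v(\bar t,z)=(v\bullet\bar t,v(z))$.
\end{Pt}

\subsection{The polytope of $\rho$}

\begin{Pt}
The convex hull of $W_L\rho$ is
$$\Pi_L=\rho-\sum_{\alpha\in\Phi_L^+}[0,1]\,\alpha^\vee .$$
It is the face $\Pi_G\cap(\rho+\RR Q_L)$ of $\Pi_G$. A dominant $\delta$ lies in $\Pi_G$ if and only if $\rho-\delta$ is a nonnegative combination of simple coroots. For $\delta\in\rho+\RR Q_L$, membership in $\Pi_L$ is tested separately on each irreducible component $\Psi$ of $\Phi_L$, by projecting to $\RR\Psi^\vee$.
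\end{Pt}

\begin{Lem}\label{polytope}
Let $\Psi$ have Coxeter number $h$. The test on $\Psi$ is satisfied in each of the following cases:

(a) $|\pair\alpha\delta|\leq h/2$ for all $\alpha\in\Psi$;

(b) $\delta\in\rho+Q_L$ and $|\pair\alpha\delta|\leq2$ for all $\alpha\in\Psi$.
\end{Lem}

\begin{proof}
The projection of $\Pi_L$ is $\sum_{\alpha\in\Psi^+}[-\frac12,\frac12]\alpha^\vee$. The operator $\delta\mapsto\sum_{\alpha\in\Psi^+}\pair\alpha\delta\alpha^\vee$ on $\RR\Psi^\vee$ commutes with the Weyl group and has trace $h\cdot\mathrm{rk}\,\Psi$. So it is multiplication by $h$. This gives (a), and also (b) if $h\geq4$. In case (b) for $A_1$, the integer $\pair\alpha\delta$ is odd, hence equal to $\pm1$. For $A_2$, the projection of $\delta$ is in the coroot lattice, hence is zero or a coroot. All these points lie in the polytope.
\end{proof}

\section{Tame Galois representations}

\subsection{Irreducible parameters}

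\begin{Pt}
Fix compatible roots $\varpi^{1/D}$, $p\nmid D$, of a uniformizer of $F$. The tame Galois group is topologically generated by an arithmetic Frobenius $\phi$ which fixes these roots, and an inertia element $\tau$ which multiplies $\varpi^{1/D}$ by the lift of $e(1/D)$.

A \emph{parameter} is a continuous homomorphism $r:\Gal(F^{\rm sep}/F)\to\hG$. A tame parameter is the same as a pair $(s,n)=(r(\tau),r(\phi))$ with $s$ semisimple and $nsn^{-1}=s^q$. A parameter is \emph{irreducible in $\hL$} if its image lies in $\hL$ but in no proper parabolic subgroup of $\hL$.

Call $s\in\hT$ \emph{$L$-regular} if $\alpha(s)\neq1$ for all $\alpha\in\Phi_L$, and put
$$\cE_L=\{(s,w)\in\hT\times W_L:\ s\text{ is $L$-regular},\ w\text{ is elliptic},\ w(s)=s^q\}.$$
The next lemma is known, cf.\ \cite{Li}. We include the short proof.
\end{Pt}

\begin{Lem}\label{irr}
A parameter irreducible in $\hL$ is tame, and is $\hL$-conjugate to a pair $(s,n)\in\hT\times N_{\hL}(\hT)$. Such a pair, with $n$ lifting $w$, is irreducible in $\hL$ if and only if $(s,w)\in\cE_L$. The $\hL$-conjugacy classes of irreducible parameters are in bijection with $\cE_L/W_L\times\Lab$, the second coordinate being the image of $n$.
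\end{Lem}

\begin{proof}
By Borel--Tits \cite{BT}, the normalizer of a nontrivial unipotent subgroup of $\hL$ lies in a proper parabolic subgroup. So an irreducible $r$ is trivial on wild inertia. Conjugate $s$ into $\hT$. The element $n$ normalizes $H=Z_{\hL}(s)^\circ$, hence also a Borel subgroup of $H$ \cite[Thm.~7.2]{St}. The unipotent radical of that Borel subgroup is normalized by the image of $r$, so it is trivial. Thus $H=\hT$, the element $s$ is $L$-regular, and $n$ normalizes $\hT$. If $w$ fixed a nonzero element of $Q_L$, then $r$ would lie in a proper Levi subgroup. So $w$ is elliptic.

Conversely, let $(s,w)\in\cE_L$. A parabolic subgroup containing $s$ contains $\hT$, the only maximal torus through $s$. If it also contains $n$, then $w$ lies in the Weyl group of its Levi factor, so it equals $\hL$.

Finally, an element conjugating one such pair to another normalizes $\hT$. The image of $t\mapsto t\,w(t)^{-1}$ is the torus $\hT\cap\hL^{\rm der}$, by dimension. So the lifts of $w$ are classified, up to $\hT$-conjugacy, by their images in $\Lab$.
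\end{proof}

\subsection{The schemes of parameters}

\begin{Def}
We put $X_L=\cE_L/W_L\times\Lab$, a finite disjoint union of split tori over $\Fq$. The group $W(L)$ acts by conjugation on both factors, and we put $X_{[L]}=X_L/W(L)$.
\end{Def}

\begin{Pt}\label{ss}
We use the following facts on complete reducibility \cite[\S3]{Se}. A parameter $r$ is semisimple if and only if it is irreducible in some Levi subgroup. The connected center of that subgroup is a maximal torus of the centralizer of $r$. A parameter with values in a Levi subgroup is semisimple there if and only if it is semisimple in $\hG$. The semisimplification $r^\rss$ is the Levi projection of $r$ for a minimal parabolic subgroup containing its image, and is unique up to conjugacy.

Hence the set of classes of semisimple parameters is the disjoint union of the $X_{[L]}(k)$, with $\hL$ taken up to conjugacy. It depends on $F$ only through $q$. For $GL_n$, our $X_L$ is the scheme $X^{\rm reg}_{\hL}$ of \cite[\S3.4]{S}.
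\end{Pt}

\section{Galois parametrization of Vinberg strata}

\subsection{The correspondence}

\begin{Pt}
To a triple $(w,\lambda,\mu)\in W_L\times\Lambda\times\Lambda$ we attach the vectors
$$x=(q-w)^{-1}\lambda,\qquad y=\frac{\mu}{q-1},\qquad \delta=\lambda-(q-w)y,\qquad \xi=(q-1)x-\mu .$$
Here $x\in\Lambda\otimes\ZZ_{(p)}$, and $s=e(x)$ satisfies $w(s)=s^q$. One has
\begin{equation}\label{ids}
\delta=(\lambda-\mu)+(w-1)y=\frac{(q-w)\xi}{q-1},\qquad \xi=(\lambda-\mu)+(w-1)x .
\end{equation}
\end{Pt}

\begin{Def}
The triple is \emph{$L$-bounded} if $\lambda-\mu\in\rho+Q_L$ and $\delta\in\Pi_L$. If moreover $(e(x),w)\in\cE_L$, we say that the classes of $\mu(\zeta)$ in $\hT(\Fq)/W_L$ and of $(e(x),w)$ in $\cE_L/W_L$ are \emph{linked}. The closed subscheme $C_L\subset S_L\times X_L$ is the union, over all linked pairs, of the diagonal of $\Lab\times\Lab$.
\end{Def}

\begin{Pt}\label{props}
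We record four formal properties of $L$-bounded triples.

(a) The formula $\xi=(q-1)\sum_{i\geq0}q^{-i-1}w^i\delta$ is a convex combination. So $\xi\in\Pi_L$.

(b) The group $W_L$ acts on these triples by $(w,\lambda,\mu)\mapsto(vwv^{-1},v\lambda,v\mu)$. An element $\beta\in\Lambda$ acts by $(w,\lambda,\mu)\mapsto(w,\lambda+(q-w)\beta,\mu+(q-1)\beta)$. Neither action changes the two classes. So the classes linked to a given one can be computed from any fixed $\mu$, respectively any fixed $(w,\lambda)$, representing it.

(c) An element $v\in W(L)$ acts by $(w,\lambda,\mu)\mapsto(vwv^{-1},v\lambda,v\bullet\mu)$. Indeed, by \eqref{ids} this replaces $\lambda-\mu-\rho$ and $\delta-\rho$ by their images under $v$, and $v$ preserves $\Pi_L-\rho$. So $C_L$ is $W(L)$-stable.

(d) The elements $e(x)$ and $(\mu+\rho)(\zeta)$ have the same image in $\Lab$. Hence, if $C_L$ relates $(\bar t,z)$ to $(s,n)$, then $(s,n)$ and $(t\rho(\zeta),z)$ have the same image in $\Lab\times\Lab$. This is the compatibility with determinants of \cite[\S4.4]{S}.
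\end{Pt}

\begin{Th}\label{corr}
The projections $C_L\to S_L$ and $C_L\to X_L$ are finite \'etale and surjective, with degrees bounded in terms of $\hG$ alone. Both are isomorphisms if all components of $\Phi_L$ have rank one.
\end{Th}

\subsection{Proof of Theorem \ref{corr}}

Each component of $C_L$ maps isomorphically onto a component of $S_L$ and onto one of $X_L$. Once $\mu$ and $w$ are fixed, $\delta$ lies in $\Pi_L$ and in a fixed coset of $Q_L$. Once $\lambda$ and $w$ are fixed, the same holds for $\xi$. This bounds the degrees. It remains to prove surjectivity and the last assertion.

We shall use the following observation. Let $\{\pm\alpha\}$ be a component of $\Phi_L$, let $w$ be elliptic, and let $\lambda-\mu\in\rho+Q_L$. Then $\pair\alpha{\lambda-\mu}$ is odd and $w\alpha=-\alpha$. So \eqref{ids} gives
\begin{equation}\label{A1}
\pair\alpha\delta=\tfrac{q+1}{q-1}\pair\alpha\xi,\qquad\qquad \pair\alpha x\in\ZZ\iff\pair\alpha\xi\text{ is an odd integer}.
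\end{equation}

\begin{Prop}\label{surjX}
Every element $(s,w)$ of $\cE_L$ is linked to some class in $\hT(\Fq)/W_L$.
\end{Prop}

\begin{proof}
Write $s=e(x)$ and put $\lambda=(q-w)x\in\Lambda$. The $W_L$-translates of the closed fundamental alcove cover $\RR Q_L/Q_L$. So we can choose $\mu\in\lambda-\rho+Q_L$ with $|\pair\alpha\xi|\leq1$ for all $\alpha\in\Phi_L$. We claim that $\delta\in\Pi_L$. We have $(q-1)\delta\in\Lambda$, so
$$N_\alpha:=(q-1)\pair\alpha\delta=q\pair\alpha\xi-\pair{w^{-1}\alpha}\xi$$
is an integer. It satisfies $|N_\alpha|\leq q+1$, with equality only if $\pair\alpha\xi=-\pair{w^{-1}\alpha}\xi=\pm1$.

If $q=2$, then $\pair\alpha\xi\equiv\pair\alpha x$ is not an integer, so $|\pair\alpha\delta|\leq2$. Also $\delta\in\rho+Q_L$ by \eqref{ids}, and \ref{polytope}(b) applies.

Now let $q\geq3$, and let $\Psi$ be a component of $\Phi_L$. If $h\geq4$, then \ref{polytope}(a) applies because $(q+1)/(q-1)\leq2$.

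Let $\Psi=A_1$. By \eqref{ids}, $N_\alpha\equiv q-1\pmod 2$. By \eqref{A1} and regularity, $|N_\alpha|\neq q+1$. Hence $|\pair\alpha\delta|\leq1$.

Let $\Psi=A_2$, on which $w$ has order $3$. If $|N_\alpha|\leq q$ for all $\alpha\in\Psi$, then \ref{polytope}(a) applies because $q/(q-1)\leq3/2$. Otherwise $\xi$ takes the values $1,-1,0$, in some order, on three roots $\alpha,w\alpha,w^2\alpha$. So it projects to $\pm\epsilon_i$ in $\RR^3/\RR(1,1,1)$. By \eqref{ids}, both $(q-1)x$ and $(w-1)x$ then pair integrally with $\Psi$. Thus $\alpha,w\alpha,w^2\alpha$ take a common value at $s$, and it lies in $\Fq$. This value is a cube root of unity, and it is not $1$. Hence $q\geq4$. The projection of $\delta$ to the plane of sum zero has coordinates
$$\pm\Bigl(\frac q{q-1}-\frac13,\ -\frac1{q-1}-\frac13,\ -\frac13\Bigr)$$
in some order. They lie in $[-1,1]$, which is the condition defining the hexagon with vertex $(1,0,-1)$.
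\end{proof}

\begin{Prop}\label{surjS}
Every class in $\hT(\Fq)/W_L$ is linked to some element of $\cE_L$.
\end{Prop}

\begin{proof}
Fix $\mu$. We have to choose $w$ and $\lambda-\mu-\rho\in Q_L$, and we do so on each component $\Psi$ separately. All vectors are tacitly projected to $\RR\Psi^\vee$. Take for $w$ a Coxeter element. Since the simple coroots form a basis of $\ZZ\Psi^\vee$, we can choose $\lambda$ with
$$\delta\in\rho-\sum_{\alpha\in\Psi\cap\Delta}[0,1]\,\alpha^\vee .$$
If $\Psi=A_1$, then $|\pair\alpha\xi|<1$, and $e(x)$ is regular by \eqref{A1}.

Let $h\geq3$ and let $\theta\in\Psi^+$ be a non-simple root. Then $\lambda$ and $\lambda-\theta^\vee$ both give bounded triples. We show that one of them has $e(x)$ regular, provided $(q,h)\neq(2,6)$.

By Zsigmondy's theorem \cite{Zs}, there is a prime $\ell$ modulo which $q$ has order exactly $h$. Since $\ell>h$, it does not divide the order of $W(\Psi)$. Hence $M=\ZZ\Psi^\vee\otimes\ZZ_\ell$ contains the coweights. The element $w$ is diagonalizable on $M$, with $h$-th roots of unity as eigenvalues. Exactly one $h$-th root of unity $\varepsilon\in\ZZ_\ell$ is congruent to $q$, and it is primitive. The $\varepsilon$-eigenspace of a Coxeter element is a line on which no root vanishes \cite[\S9]{Ko}. Let $m$ generate its intersection with $M$, and let $\pi:M\to\ZZ_\ell$ be the corresponding coordinate.

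We claim that $\pair\beta m$ is a unit for every $\beta\in\Psi$. Otherwise the stabilizer $W'$ of $m$ modulo $\ell$ contains $s_\beta$. The group $W'$ is normalized by $w$. So the average of $m$ over $W'$ is a nonzero $\varepsilon$-eigenvector fixed by $s_\beta$, a contradiction. The same argument for the dual root system shows that $\pi(\theta^\vee)$ is a unit.

Consequently one of $\pi(\lambda)$ and $\pi(\lambda-\theta^\vee)$ is a unit, say the first. Then for all $\beta\in\Psi$,
$$\pair\beta x\in\frac{\pi(\lambda)\pair\beta m}{q-\varepsilon}+\ZZ_\ell$$
is not an integer. This proves the proposition for $q\geq3$.

If $q=2$, there is only one class in $\hT(\Fq)/W_L$. By \ref{surjX} it suffices to show that $\cE_L\neq\emptyset$. For this we need, on each $\Psi$, an elliptic $w$ and an $x$ pairing integrally with no root, such that $(2-w)x\in\ZZ\Psi^\vee$. For $h\neq6$, the argument above with $\mu=-\rho$ provides them. For $h=6$ take, in the usual coordinates,
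$$A_5:\ \tfrac1{63}(1,2,4,8,16,32),\qquad B_3,\,C_3:\ \tfrac19(1,2,4),\qquad D_4:\ \tfrac19(1,2,4,3),\qquad G_2:\ \tfrac17(1,2,-3).$$
No root is integral on these vectors. Modulo coweights, doubling acts on them by a $6$-cycle, a negative $3$-cycle, a negative $3$-cycle times a sign change, and a rotation of order $3$, respectively. These elements $w$ are elliptic. Subtracting the coweight $(2-w)x$ from $x$ arranges $(2-w)x\in\ZZ\Psi^\vee$.
\end{proof}

\begin{Pt}
Suppose finally that all components have rank one. There is a unique elliptic $w$. For a bounded triple, \eqref{A1} gives $|\pair\alpha\xi|<1$ for all $\alpha\in\Delta_L$. So $\lambda$ determines $\mu$. Conversely, $\mu$ determines $\lambda$, except for a choice between $\pair\alpha\delta=1$ and $\pair\alpha\delta=-1$ for some roots $\alpha$. In that case $\pair\alpha y\in\ZZ$ by \eqref{ids}. The two choices are then exchanged, in the sense of \ref{props}(b), by $s_\alpha$ followed by the translation $\pair\alpha y\alpha^\vee$. So both projections are injective on components. This completes the proof of \ref{corr}. \qed
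\end{Pt}

\subsection{Single-valued parametrizations}

\begin{Cor}\label{generic}
Let $S_L^\circ$ be the union of the components of $S_L$ with trivial stabilizer in $W(L)$. The map $C_L\to S_L$ has an equivariant section over $S_L^\circ$, which gives a $W(L)$-invariant morphism $S_L^\circ\to X_{[L]}$. The proportion of components outside $S_L^\circ$ is $O(1/q)$.
\end{Cor}

\begin{proof}
Choose a linked class for one component in each orbit, and extend by equivariance. The map $t\mapsto t\rho(\zeta)$ from $\hT(\Fq)$ onto $\Lab(\Fq)$ is equivariant, with fibres of equal size. A nontrivial element of $W(L)$ acts nontrivially on the torus $\Lab$, so it fixes a proportion $O(1/q)$ of its rational points.
\end{proof}

\begin{Ex}\label{Sp6}
Let $\hG=SO_7$ and $\hL=GL_3$, so that $\rho=(3,2,1)$. The nontrivial element $v\in W(L)$ acts by $(t_1,t_2,t_3)\mapsto(t_3^{-1},t_2^{-1},t_1^{-1})$. It preserves the component $\Gm$ of $S_L$ indexed by $t=(\zeta^{-2},\zeta^{-2},\zeta^{-2})$, and acts on it by inversion.

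On the other hand, $v$ acts freely on $\cE_L/W_L$. Indeed, if $a$ has degree $3$ over $\Fq$ and $a^{-1}=a^{q^i}$, then $a=a^{q^{2i}}$, so $3\mid i$ and $a=\pm1$, which is absurd. Thus $X_{[L]}$ is a disjoint union of copies of $\Gm$. A morphism $\Gm\to\Gm$ invariant under inversion is constant. So, for every $q$, every $W(L)$-invariant morphism $S_L\to X_{[L]}$ contracts this component.
\end{Ex}

\subsection{The case of $GL_n$}

\begin{Pt}
We first treat the Levi subgroup $GL_m$ of $GL_m$. Let $w$ be the $m$-cycle with $(wx)_i=x_{i+1}$, so that
$$x_1=\frac{\lambda_1q^{m-1}+\dots+\lambda_m}{q^m-1}.$$
A class in $\cE_{GL_m}/W$ is a Frobenius orbit of elements $e(x_1)\in k^\times$ of degree $m$ over $\Fq$. For $m\geq2$, base $q$ expansion identifies these classes with the aperiodic words of length $m$ in the digits $0,\dots,q-1$, up to rotation.

Represent a class in $\hT(\Fq)/W$ by $a(\zeta)$ with $q-2\geq a_1\geq\dots\geq a_m\geq0$. Put
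$$\gamma=\begin{cases}
(1,\dots,1,0,\dots,0)\ \text{ with $m/2$ ones}&\text{if $m$ is even},\\
(1,-1,0,\dots,0)&\text{if $m\geq3$ is odd and $a$ is constant},\\
0&\text{otherwise},
\end{cases}$$
and
$$\nu=\gamma+\Bigl\lfloor\frac{m-1}2\Bigr\rfloor(1,\dots,1)\in\rho+Q .$$
Let $f_m(a)$ be the class of the pair $(e(x),w)$ attached to the triple $(w,a+\nu,a)$.
\end{Pt}

\begin{Lem}\label{block}
The triple $(w,a+\nu,a)$ is bounded, and $f_m$ is an injection $\hT(\Fq)/W\to\cE_{GL_m}/W$. It is bijective if and only if $m\leq2$.
\end{Lem}

\begin{proof}
We have
$$\delta=\nu+\sum_{i<m}(y_i-y_{i+1})(\epsilon_m-\epsilon_i).$$
The coefficients are nonnegative with sum less than $1$, and they vanish if $a$ is constant. So $\delta$ is a convex combination of elements of $\rho+Q$ whose coordinates differ by at most $2$. By \ref{polytope}(b), the triple is bounded.

For $m=1$ the map $f_m$ is the identity, so let $m\geq2$. Adding a constant vector to $\lambda$ multiplies $e(x)$ by a scalar in $\Fq^\times$. It therefore suffices to consider the words $a+\gamma$.

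Unless $m$ is odd and $a$ is constant, $a+\gamma$ is a nonincreasing, nonconstant word in the digits $0,\dots,q-1$. Read cyclically it has exactly one ascent. So it is aperiodic, and it is determined by its rotation class.

Let $m$ be odd and $a=(c,\dots,c)$. For $c\geq1$ we get the word $(c+1,c-1,c,\dots,c)$, which is aperiodic and has two cyclic ascents. For $c=0$, carrying turns $(1,-1,0,\dots,0)$ into the aperiodic word $(0,q-1,0,\dots,0)$. These classes are pairwise distinct, as their sets of digits show. They also differ from the classes of the nonconstant $a$, which have one ascent and no digit $q-1$. This proves regularity and injectivity.

For $m=2$, bijectivity follows from \ref{corr}. For $m\geq3$, the digit $q-1$ occurs at most $m/2<m-1$ times in each of our words. So the aperiodic word $(q-1,\dots,q-1,0)$ is missed.
\end{proof}

\begin{Th}\label{GLn}
Let $\hG=GL_n$. The map $C_L\to S_L$ has a $W(L)$-equivariant section for which the composite $S_L\to X_L$ is an open and closed immersion. The induced map $S_L/W(L)\to X_{[L]}$ is an open and closed immersion. It is an isomorphism if all blocks of $\hL$ have size at most $2$. Otherwise its source has fewer connected components than its target.
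\end{Th}

\begin{proof}
Write $\hL=\prod_{i=1}^rGL_{n_i}$ and $c_i=n_{i+1}+\dots+n_r$. On the $i$-th block, $\rho$ equals $(n_i-1,\dots,0)+c_i(1,\dots,1)$. Let $t_i$ be the $i$-th block of $t$, and define
$$S_L\longrightarrow X_L,\qquad(\bar t,z)\longmapsto\bigl((f_{n_i}(\zeta^{c_i}t_i))_i,\ z\bigr).$$
If $a_i$ represents $\zeta^{c_i}t_i$ as above, take $\mu_i=a_i-c_i(1,\dots,1)$ and $\lambda_i=a_i+\nu_i$ on the $i$-th block. This is an $L$-bounded triple by \ref{block}, so the graph of the map lies in $C_L$.

The dot action of $W(L)$ permutes the pairs $(\zeta^{c_i}t_i,z_i)$ among blocks of equal size. So the map is equivariant. By \ref{block} it identifies $S_L$ with a $W(L)$-stable union of components of $X_L$. This union is all of $X_L$ exactly when all $n_i\leq2$. Passing to the quotients gives the result.
\end{proof}

\begin{Rem}
The morphism of \cite[\S4.4]{S} uses $\lambda=\mu+\rho$ and a Coxeter element $w$, for $\mu$ in a chosen system of representatives. For $n=2$ it agrees with ours. Take the representatives which are $L$-dominant with entries in $[0,q-2]$. Then $y$ and $\rho-y$ are $L$-dominant, so $\delta=(\rho-y)+wy\in\Pi_L$. Hence that morphism is also a section of $C_L$ wherever its values are irreducible in $\hL$.

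We changed the rule for larger blocks in order to get injectivity. For $\hL=GL_3$ and $q\geq4$, the weights $(q-2,1,0)$ and $(0,0,0)$ both give the cyclic word $210$ under $\lambda=\mu+\rho$. Also, the conjugate weights $(1,0,0)$ and $(0,0,1)$ give the different words $310$ and $211$. So the morphism of \cite{S} does depend on the representatives, which settles a question raised in \cite[\S4.4]{S}.
\end{Rem}

\section{Gluing the strata}

\subsection{The obstruction}

The parameter of a point $(t,z)\in S_T$ is $(t\rho(\zeta),z)$. Two such parameters are conjugate exactly when the points lie in the same $W$-orbit.

\begin{Th}\label{nogo}
Let $\Psi$ be a component of $\Phi$ of rank at least $2$, and let $\hT_1\subset\hT$ be the subtorus generated by its coroots. Let $t\in\hT(\Fq)$, and let $Y$ be a $k$-scheme. Suppose given morphisms $f_{t'}:U_k\to Y$, for $t'\in W\bullet t$, such that $f_{w\bullet t}(w(z))=f_t(z)$ for all $z\in\hT$ and $w\in W$. Assume that $Y$ is separated, or that $t=\rho(\zeta)^{-1}$. Then $f_t$ is constant on each coset of $\hT_1$ in $\hT$.
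\end{Th}

\begin{proof}
Each coset contains a point $z_0$ fixed by $W_1=W(\Psi)$. Put $\psi(z)=f_t(zz_0)$ for $z\in\hT_1$. Let $C\subset X^*(\hT_1)\otimes\RR$ be the closed antidominant chamber. For $w\in W_1$, let $U_w$ be the affine toric variety whose characters are those in $wC$, and let $o_w$ be its fixed point. The map $z\mapsto zz_0$ extends to $U_1\to U_k$. Since $\psi(z)=f_{w^{-1}\bullet t}(w^{-1}(z)z_0)$, the map $\psi$ extends to $\psi_w:U_w\to Y$ for every $w\in W_1$.

Let $\sigma_w$ be the set of cocharacters of $\hT_1$ which are strictly positive on $wC\setminus\{0\}$. For every simple reflection $s_i\in W_1$ we have
\begin{equation}\label{overlap}
\sigma_w\cap\sigma_{ws_i}\neq\emptyset .
\end{equation}
Indeed, choose a simple root of $\Psi$ other than $\alpha_i$. A negative multiple of its fundamental coweight is fixed by $s_i$. It lies in $\sigma_1$, because the inverse Cartan matrix of $\Psi$ has positive entries. Applying $w$ gives \eqref{overlap}.

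All the points $\psi_w(o_w)$ coincide. If $t=\rho(\zeta)^{-1}$, this holds because $t$ is fixed by the dot action. If $Y$ is separated, take $\theta$ in \eqref{overlap}. Then $\psi_w(o_w)$ and $\psi_{ws_i}(o_{ws_i})$ are both the limit of $\psi(\theta(a))$ as $a\to0$.

Take a regular function on an affine neighbourhood of this common point, and let $A/B$ be its pullback under $\psi$, with $A,B\in k[\hT_1]$ coprime. It is regular at $o_w$. So it equals $A_w/B_w$ with $A_w,B_w\in k[U_w]$ and $B_w(o_w)\neq0$.

Write $N(\cdot)$ for the Newton polytope. Since $B$ divides $B_w$, the polytope $N(B)$ is a Minkowski summand of $N(B_w)$, and $0\in N(B_w)\subset wC$. Hence there is $v_w\in N(B)$ with $N(B)\subset v_w+wC$. Thus $v_w$ is the unique minimum on $N(B)$ of every $\theta\in\sigma_w$. By \eqref{overlap}, $v_w$ is independent of $w$. As $\bigcap_wwC=\{0\}$, the polytope $N(B)$ is a point, and we may take $B=1$.

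Now $AB_w=A_w$ gives $N(A)\subset wC$ for all $w$, so $A$ is constant. Therefore $\psi$ is constant on a dense open subset of $\hT_1$, and hence constant.
\end{proof}

\subsection{\'Etale $\varphi$-modules}

\begin{Pt}\label{phimod}
Let $E=\Fq((u))$ and $K=k\otimes_{\Fq}E$. This is a henselian discretely valued field with residue field $k$. Let $\varphi$ be the $q$-th power map on the second factor, so that $\varphi(u)=u^q$. We identify the tame Galois groups of $E$ and $F$ through $u^{1/D}\leftrightarrow\varpi^{1/D}$. We write $\cO_D$ for the ring of integers of $K(u^{1/D})$, and $u^x$ for the value at $u$ of $x\in\Lambda\otimes\ZZ_{(p)}$.

An element $b\in\hG(K)$ defines an \'etale $\varphi$-module with $\hG$-structure. By Lang's theorem, $\varphi(h)=bh$ has a solution $h\in\hG(k\otimes_{\Fq}E^{\rm sep})$. Then $r_b(\sigma)=h^{-1}\sigma(h)$ is a homomorphism $\Gal(E^{\rm sep}/E)\to\hG$. By Galois descent, $r_b$ and $r_{b'}$ are conjugate if and only if $b'=\varphi(g)bg^{-1}$ for some $g\in\hG(K)$. We then call $b$ and $b'$ \emph{$\varphi$-conjugate}.

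If $r_b$ has values in a parabolic subgroup $\hP$, then $h$ defines a $K$-point of $\hG/\hP$. So $b$ is $\varphi$-conjugate into $\hP(K)$. The semisimplification $r_b^\rss$ is tame by \ref{irr}, so we may regard it as a parameter for $F$.

Call $b$ \emph{monomial} if $b=u^\lambda n$ with $n\in N_{\hG}(\hT)(k)$. Let $w$ be the image of $n$, and put $x=(q-w)^{-1}\lambda$. We may take $h=u^xh_0$, where $h_0\in\hG(k\otimes_{\Fq}k)$ and $\varphi(h_0)=nh_0$. Applying the multiplication map $k\otimes k\to k$ to $r_b(\tau)$ and $r_b(\phi)$ shows that $r_b$ is conjugate to $(e(x),n)$.
\end{Pt}

\begin{Pt}\label{Nmu}
For $\eta\in X^*(\hT)^-$, let $V_\eta$ be the Weyl module generated by a vector $v_\eta$ of lowest weight $\eta$. Let $\pi_\eta$ be the projector onto this weight space, and put $m_\eta=\pair\eta\rho$. Let $\kappa:\hG(K)\to\Lambda/Q$ be the Kottwitz homomorphism, so that $\kappa(u^\lambda n)=\lambda$.

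Fix $\mu\in\Lambda$, and put $y=\mu/(q-1)$ and $t=\mu(\zeta)$. Define $\cN_\mu$ to be the set of $b\in\hG(K)$ such that $\kappa(b)=\mu+\rho$ and
\begin{equation}\label{height}
g:=u^{-qy}\,b\,u^y\quad\text{has entries in }u^{m_\eta}\cO_{q-1}\text{ on every }V_\eta .
\end{equation}
Let $g_\eta\in{\rm End}(V_\eta)$ be the coefficient of $u^{m_\eta}$ in $g$. Since $\tau(g)=t^{-1}gt$, it commutes with $t$.

Write $g=k_1u^\delta k_2$ with $k_i\in\hG(\cO_{q-1})$ and $\delta$ dominant, and let $\bar k_i\in\hG$ be the reductions. Condition \eqref{height} says that $\delta\in\Pi_G$. We claim that
\begin{equation}\label{rankone}
g_\eta=\bar k_1\pi_\eta\bar k_2\quad\text{if }\pair\eta{\rho-\delta}=0,\qquad\qquad g_\eta=0\quad\text{otherwise}.
\end{equation}
The second case is clear. In the first, $\rho-\delta$ involves only simple coroots orthogonal to $\eta$. So $\pair\alpha\delta\geq1$ for each $\alpha\in\Delta$ with $\pair\eta{\alpha^\vee}\neq0$. Every other weight of $V_\eta$ differs from $\eta$ by a sum of simple roots which includes such an $\alpha$. This proves \eqref{rankone}.
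\end{Pt}

\begin{Pt}\label{chi}
We attach a point $\chi(b)\in S(k)$ to every $b$ satisfying \eqref{height}. The function $\tr(\pi_\eta\,\cdot\,)$ on $\hG$ is multiplicative in $\eta$, as one sees on the big cell. By \eqref{rankone}, so is $\tr g_\eta$. Hence $\eta\mapsto\tr g_\eta$ is a point $z\in U(k)$. Say that $z\in\Lab$.

Let $\hP^-$ be the parabolic subgroup generated by $\hL$ and the opposite Borel subgroup $\hB^-$. Choose $\eta$ orthogonal to exactly the simple coroots in $\Delta_L^\vee$. The image of $g_\eta$ is the point $\bar k_1\hP^-$ of $\hG/\hP^-\subset\mathbb P(V_\eta)$, and it is fixed by $t$. The Levi projection of $\bar k_1^{-1}t\bar k_1\in\hP^-$ is conjugate in $\hL$ to an element of $Wt$. This gives a class $\bar t\in\hT(\Fq)/W_L$, and we put
$$\chi(b)=(\bar t,z)\in S_L(k).$$
The class $\bar t$ is a locally constant function on the fixed locus $(\hG/\hP^-)^t$, being a morphism to $\hT/W_L$ with finite image.

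Two kinds of $\varphi$-conjugation $b\mapsto\varphi(h)bh^{-1}$ preserve $\chi$.

(a) Let $h$ lie in an Iwahori subgroup of $\hG(K)$, or of the $K$-points of a standard Levi subgroup, such that $u^{-y}hu^y\in\hG(\cO_{q-1})$. Then $\cN_\mu$ is preserved, and the $g_\eta$ are conjugated by an element commuting with $t$.

(b) Let $h=u^\beta n$ be monomial, with $n$ lifting $v$. Then $\cN_\mu$ is carried to $\cN_{v\mu+(q-1)\beta}$, and $(t,g)$ is conjugated by $n$.
\end{Pt}

\subsection{The scheme $\cY$}

\begin{Def}
Let $\cY_\mu(k)$ be the set of $b\in\cN_\mu\cap\hG(k[u^{\pm1}])$ such that, for every $\eta$:
\begin{itemize}
\item the entries of $g$ on $V_\eta$ have degree at most $\pair{w_0\eta}\rho$ in $u$, where $w_0$ is the longest element of $W$;
\item $g_\eta$ maps the weight space of each weight $\nu$ into the sum of those of weight $\leq\nu$.
\end{itemize}
\end{Def}

Finitely many $V_\eta$ form a faithful representation, and on them the exponents of $u$ are bounded. So these conditions define a reduced affine $\Fq$-scheme $\cY_\mu$ of finite type, with a universal element $b\in\hG(\cO(\cY_\mu)[u^{\pm1}])$. By \ref{chi}(b), it depends only on $\mu$ modulo $q-1$. We put $\cY=\coprod_{\mu\in\Lambda/(q-1)\Lambda}\cY_\mu$.

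\begin{Prop}\label{morphism}
The map $\chi$ is induced by a morphism $\cY\to S$.
\end{Prop}

\begin{proof}
For $\nu\in W\eta$, let $a_\nu\in\cO(\cY_\mu)$ be the diagonal entry of $g_\eta$ at the extremal weight $\nu$. Take $b\in\cY_\mu(k)$, with $z$ as in \ref{chi}. Let $v\in W$ be such that $\bar k_1\in\hB^-v\hB^-$. The vector $\bar k_1v_\eta$ then has $v\eta$ as its highest weight.

Suppose that $g_\eta\neq0$. It has rank one, with image spanned by $\bar k_1v_\eta$, and it does not raise weights. So it kills every weight space whose weight is not $\geq v\eta$. Hence its only possibly nonzero diagonal block is at $v\eta$. Thus $a_{v\eta}(b)=\tr g_\eta$, and $a_\nu(b)=0$ for the other $\nu\in W\eta$. This also holds if $g_\eta=0$.

The $a_\nu(b)$ are therefore the values of the $E(\nu)$ at the point $v(z)\in V_0$. As $\cY_\mu$ is reduced, $E(\nu)\mapsto a_\nu$ defines a morphism $\cY_\mu\to V_0$.

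A cocharacter of $\hT$ contracts the cell $\hB^-v\hP^-/\hP^-$ to $v\hP^-$, and it commutes with $t$. So $\bar k_1\hP^-$ and $v\hP^-$ lie in the same connected component of $(\hG/\hP^-)^t$, and $\bar t$ is the class of $v^{-1}(t)$. Hence $\chi(b)$ is the image of $(t,v(z))\in\hT(\Fq)\times V_0$ in $S$.
\end{proof}

\begin{Lem}\label{monomial}
A monomial $b=u^\lambda n$, with $n$ lifting $w$, lies in $\cN_\mu$ if and only if $(w,\lambda,\mu)$ is $G$-bounded. Assume this, and assume that the vector $\delta$ of the triple is dominant. Let $\hL$ be the smallest standard Levi subgroup with $w\in W_L$ and $\delta\in\Pi_L$. Then the triple is $L$-bounded, $b$ lies in $\cY_\mu(k)$, and $\chi(b)$ is the image of $(\mu(\zeta),n)$ in $S_L$.
\end{Lem}

\begin{proof}
We have $g=u^\delta n$, which gives the first assertion and the bound on degrees. By \eqref{ids}, $\lambda-\mu-\rho$ lies in $Q\cap\RR Q_L=Q_L$. In \eqref{rankone} we may take $k_1=1$ and $k_2=n$, so $g_\eta$ does not raise weights. Its trace is nonzero exactly when $w\eta=\eta$ and $\pair\eta{\rho-\delta}=0$, that is, when $\eta$ is orthogonal to $\Delta_L^\vee$. In that case it is the value at $n$ of the character $\eta$ of $\hL$.
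\end{proof}

\subsection{Reduction to monomial points}

\begin{Prop}\label{reduction}
For every $b\in\cN_\mu$ there is a monomial $b'\in\cN_{\mu'}$, for some $\mu'$, such that $\chi(b')=\chi(b)$ and $r_{b'}$ is conjugate to $r_b^\rss$.
\end{Prop}

\begin{proof}
We twice use the following remark. Let $b_a$, $a\in k$, satisfy \eqref{height}. Suppose that each $g_{a,\eta}$ is polynomial in $a$, with trace independent of $a$. Then $\chi(b_a)$ is constant. Indeed, $z$ is constant, and the image of $g_{a,\eta}$ for $\eta$ as in \ref{chi} defines a morphism $\mathbb A^1\to(\hG/\hP^-)^t$.

\emph{Step 1.} Conjugate $r_b$ so that a minimal parabolic subgroup $\hP$ containing its image is standard, and let $\hM$ be its Levi factor. Then $b$ is $\varphi$-conjugate into $\hP(K)$. By the Iwasawa decomposition, every element of $\hG(K)$ is the product of an element of an Iwahori subgroup at $y$, a monomial, and an element of $\hP(K)$. After the moves \ref{chi}(a) and (b), we may therefore assume that $b\in\hP(K)$, and that its Levi projection $b_0$ has $r_{b_0}$ irreducible in $\hM$.

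Let $\theta$ be a central cocharacter of $\hM$ contracting the unipotent radical of $\hP$. The family $b_a=\theta(a)b\theta(a)^{-1}$ extends to $a=0$ with value $b_0$. It satisfies \eqref{height} with constant traces, and $\kappa(b_0)=\kappa(b)$. So we may replace $b$ by $b_0$.

\emph{Step 2.} By \ref{irr} and \ref{phimod}, the element $b$ is now $\varphi$-conjugate in $\hM(K)$ to a monomial
$$b'=u^\lambda n=u^{qx}nu^{-x}$$
with $e(x)$ regular for $M$. So $x$ is interior to an alcove of $\hM$. Let $D$ be a common denominator of $x$ and $y$, prime to $p$. Let $I^+$ be the group of $j\in\hM(K)$ such that $u^{-x}ju^x$ lies in $\hM(\cO_D)$ and reduces to $1$. It is the pro-unipotent radical of the Iwahori subgroup of that alcove.

By the Bruhat decomposition, every element of $\hM(K)$ is the product of an element of an Iwahori subgroup at $y$, a monomial, and an element of $I^+$. After further moves (a) and (b), we may assume that $b=\varphi(j)b'j^{-1}$ with $j\in I^+$. Then $\kappa(b')=\kappa(b)$, and
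$$b=u^{qx}\,\gamma(u^{1/D})\,u^{-x}\qquad\text{with }\gamma\in\hM(\cO_D),\quad\gamma(0)=n .$$

Put $b_a=u^{qx}\gamma(au^{1/D})u^{-x}$ for $a\in k$, so that $b_1=b$ and $b_0=b'$. In a basis of weight vectors, every power of $u$ occurring in an entry of $b_a$ already occurs in the same entry of $b$. So $b_a$ lies in $\hG(K)$ and satisfies \eqref{height}. In particular $b'\in\cN_\mu$. By \ref{monomial} and \ref{props}(a), the vector $\xi=(q-1)(x-y)$ lies in $\Pi_G$. Hence $\pair\nu\xi\geq m_\eta$ for every weight $\nu$ of $V_\eta$.

Let $\gamma_\nu$ be the diagonal block of $\gamma$ at the weight $\nu$. The trace of $u^{-qy}b_au^y$ on $V_\eta$ is
$$\sum_\nu u^{\pair\nu\xi}\,\tr\gamma_\nu(au^{1/D}).$$
Its coefficient of $u^{m_\eta}$ involves only $\gamma(0)$, so it is independent of $a$. Hence $\chi(b')=\chi(b)$.
\end{proof}

For $(\bar t,z)\in S_L(k)$, let $\cP(\bar t,z)$ be the set of conjugacy classes of the $r_b^\rss$, where $b\in\cY(k)$ and $\chi(b)=(\bar t,z)$.

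\begin{Th}\label{global}
The morphism $\chi:\cY\to S$ is surjective, and every semisimple parameter belongs to some $\cP(\bar t,z)$. Moreover, for $(\bar t,z)\in S_L(k)$:

(a) every class in $\cP(\bar t,z)$ contains a parameter with values in $\hL$ whose image in $\Lab$ is that of $(t\rho(\zeta),z)$;

(b) the set $\cP(\bar t,z)$ depends only on the $W(L)$-orbit of $(\bar t,z)$;

(c) the set $\cP(\bar t,z)\cap X_{[L]}(k)$ is the image of the fibre of $C_L$ over $(\bar t,z)$. In particular, it is finite and nonempty.
\end{Th}

\begin{proof}
In \ref{reduction} we can make the vector $\delta$ of $b'$ dominant, by a move (b). Note also that an element of $\Pi_L$ is dominant as soon as it is $L$-dominant. So \ref{monomial} shows that $\cP(\bar t,z)$ is the set of classes of the \emph{semisimple} pairs $(e(x),n)$ obtained as follows:
\begin{itemize}
\item $(w,\lambda,\mu)$ is an $L$-bounded triple with $\mu(\zeta)\in\bar t$ and with $\delta$ dominant for $L$;
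\item there is no standard $\hL'\subsetneq\hL$ with $w\in W_{L'}$ and $\delta-\rho\in\RR Q_{L'}$;
\item $n\in N_{\hL}(\hT)$ lifts $w$ and maps to $z$.
\end{itemize}
Now (a) follows from \ref{props}(d). Part (b) follows from \ref{props}(c), because $W(L)$ permutes $\Delta_L$.

By \ref{ss} and \ref{irr}, the class of such a pair lies in $X_{[L]}(k)$ exactly when $(e(x),w)\in\cE_L$. Conversely, take an $L$-bounded triple with $(e(x),w)\in\cE_L$. The action of $W_L$ makes $\delta$ dominant for $L$, and the second condition holds because $w$ is elliptic. This proves (c). The two surjectivity statements follow from (c) and \ref{corr}.
\end{proof}

\begin{Rem}
For $GL_2$, a bounded triple with $w=1$ has $\delta\in W\rho$, so it contributes only to the open stratum. A bounded triple with $w\neq1$ has $e(x)$ regular, by \eqref{A1}. So each $\cP(\bar t,z)$ has exactly one element. By the comparison in \cite[\S4.5]{S}, the diagram formed by $\chi$ and $b\mapsto r_b^\rss$ then induces the map of \cite{PS} on points.
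\end{Rem}

\section{Application to pro-$p$ Iwahori Hecke algebras}

The center of the pro-$p$ Iwahori Hecke algebra of $\bfG(F)$ over $\Fq$ is the ring of $W$-invariants of its Bernstein subalgebra \cite{V}. By \cite[\S5.6]{S}, this subalgebra is $W$-equivariantly isomorphic to the ring of functions on $\hT(\Fq)\times V_0$. Both statements hold for every split $\bfG$, and the isomorphism uses only the product formula for the Bernstein basis, which is valid for every $F$. We obtain $\Xi\simeq S$, and $\Xi_L$ is by definition the inverse image of $S_L$.

\begin{proof}[Proof of the main theorem]
Part (i) is \ref{GLn} together with \ref{props}(d). Part (ii) is \ref{corr} together with \ref{props}(c) and \ref{GLn}. Part (iii) is \ref{morphism} and \ref{global}.

For (iv), let $f$ be such a morphism. Compose it with the maps $\{t'\}\times U\to S\simeq\Xi$ to obtain morphisms $f_{t'}$ as in \ref{nogo}. If $f$ is defined on all of $\Xi$, take $t=\rho(\zeta)^{-1}$. If $Y$ is separated, take any $t$ in the given orbit of components. In both cases $f$ is constant on the cosets of $\hT_1$ in $\{t\}\times\hT$. But each coset carries infinitely many conjugacy classes of parameters, a contradiction.
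\end{proof}

\end{document}
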